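# Exact Capacity and New Bounds for Secure Distributed Batch Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

In secure distributed batch matrix multiplication (SDBMM), a user retrieves a batch of products of $L\times K$ and $K\times M$ matrices over a large finite field from $N$ servers, any $X$ of which must learn nothing about the factors. Jia and Jafar showed that for $N>2X$ the capacity $C$ tends to $1-2X/N$ as $K/\min(L,M)\to\infty$, and they left square matrices open. We prove that $C$ equals $1-2X/N$ already at finite $K$. Taking $M\le L$, it suffices that $(K-M)(N-2X)\ge LMX$, or that $N\ge 3X$ and $K\ge(M+1)(\lceil\log_2L\rceil+2)$. For inner products we obtain $C=\max\{1-2X/N,\,(1-X/N)/K\}$ for all $K$ and all $N>X$. For $2\le K\le\min(L,M)$, which includes square matrices, we prove that $1-2X/N<C<1-X/N$, with explicit gaps on both sides. With two servers and $\min(L,M)\ge 2K-1$, our bounds on the download per product differ by only $K-1$ symbols. All converses hold for arbitrary, possibly nonlinear, schemes.

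## 1 Introduction

The download cost of secure distributed matrix multiplication was first studied by Chang and Tandon [2] and by Kakar, Ebadifar and Sezgin [3]. Jia and Jafar [1] introduced the batch formulation and found that its capacity depends on the shape of the matrices. Two rates recur in their results. No scheme exceeds $1-X/N$. Cross subspace alignment (CSA) [4] achieves $1-2X/N$ when $K\ge\min(L,M)$.

Their main result [1, Theorem 2] gives $C=1-X/N$ for $K=1$, and the same value in the limit of very tall or very wide factors. For $N>2X$ and $K\ge\min(L,M)$ it gives

$$1-\frac{2X}{N}\ \le\ C\ \le\ \frac{1-2X/N}{1-\rho^{\lfloor K/\min(L,M)\rfloor}},\qquad \rho=\frac{X}{N-X}.\tag{1}$$

The upper bound comes from private information retrieval (PIR). It never meets the lower bound at finite $K$, and for square matrices it reduces to $1-X/N$.

The later converses known to us that reach $1-2X/N$ assume linearity. Fosli, Ishai, Kolobov and Wootters [6] prove that this is the best rate of linear homomorphic secret sharing for quadratic polynomials, and Blackwell and Wootters [7] characterize the optimal linear schemes. The bounds of [8] on the number of workers also concern linear schemes. This restriction matters, since nonlinear schemes exceed $1-2X/N$ in both [1] and [6].

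We make two contributions.

1. For $K>\min(L,M)$, we close the gap in (1) once $K$ passes an explicit threshold. The threshold is logarithmic in $\max(L,M)$, and it drops to $\min(L,M)+1$ when $N/X$ is large.
2. For $2\le K\le\min(L,M)$, we show that non-commutativity forces $C<1-X/N$. Thus the rate achieved in [1] for scalars is unattainable for larger square matrices. We also improve the achievable rates, and the bounds nearly meet for two servers.

The first converse modifies the PIR recursion of [4, 5] by letting a genie choose which products receive side information. That choice resembles the restoration of blockwise density in communication complexity [10]. We combine it with a second moment argument in the spirit of the leftover hash lemma [11] and with Marton's sequential coupling [12].

The second converse is a mixing inequality for products of secret-shared group elements. Its closest relatives are the interleaved product theorems of Gowers and Viola [13] and Derksen and Viola [14], where the two parties hold independent inputs. Here the shares may be arbitrarily correlated, and we handle this with a row and column splitting of the kind used in operator space theory [15]. Frankel, Desmedt and Burmester [9] earlier found a qualitative obstruction to homomorphic sharing over non-abelian groups.

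*Notations:* We write $[N]=\{1,\dots,N\}$, and $Y_J=(Y_s)_{s\in J}$ for an index set $J$. Entropies and unmarked logarithms are to base $q$, so one bit equals $\epsilon=1/\log_2q$ units. All random variables have finite alphabets. Densities on finite vector spaces, and their $L^2$ norms, are relative to the uniform measure.

## 2 Problem Statement

We use the model SDBMM$_{(\mathbf{AB},\phi)}$ of [1], with $N>X\ge1$. The matrices $\mathbf A_s\in\mathbb F_q^{L\times K}$ and $\mathbf B_s\in\mathbb F_q^{K\times M}$, $s\in[S]$, are independent and uniform. Each is secret-shared with its own independent randomness and is recoverable from its $N$ shares. Server $n$ stores the shares $\widetilde A^n$ of $\mathbf A=\mathbf A_{[S]}$ and $\widetilde B^n$ of $\mathbf B=\mathbf B_{[S]}$. Security requires

$$I(\mathbf A;\widetilde A^{\mathcal X})=I(\mathbf B;\widetilde B^{\mathcal X})=0\qquad\text{for all }\mathcal X\subset[N],\ |\mathcal X|=X.$$

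Server $n$ returns a function $\Delta_n$ of $(\widetilde A^n,\widetilde B^n)$. The answers must determine $\mathbf{AB}=(\mathbf A_s\mathbf B_s)_{s\in[S]}$ without error. The expected total download $D$, in $q$-ary symbols, satisfies $D\ge\sum_nH(\Delta_n)$.

Let $d$ be the infimum of $D/S$ over all $S$ and all schemes, as $q\to\infty$. Our lower bounds hold for the limit inferior, and our upper bounds for the limit superior. By [1, Lemma 2], the capacity is

$$C=\frac hd,\qquad h=\begin{cases}LM,&K\ge\min(L,M),\\ K(L+M-K),&K\le\min(L,M).\end{cases}$$

Transposition exchanges $L$ and $M$ without changing $C$. Throughout, $\rho=X/(N-X)$.

## 3 Results

### 3.1 Capacity for $K>\min(L,M)$

**Theorem 1.** *Let $N>2X$ and $\lambda=LM/(1-\rho)$. For all integers $k,m\ge1$ with $K\ge k+m(M+1)-1$,*

$$d\ \ge\ \frac N{N-X}\,\min\big\{\lambda,\ (1-\rho^m)\lambda+k\big\}.\tag{2}$$

The proof is in Section 4.1. CSA has cost $\frac N{N-X}\lambda=\frac{N}{N-2X}LM$, so it is optimal whenever $\rho^m\lambda\le k$. The choices $(k,m)=(K-M,1)$ and $k=M$ give the two parts of the next corollary.

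**Corollary 1.** *Let $N>2X$ and $M\le L$. Then $C=1-2X/N$ under either of the following conditions.*

1. $(K-M)(N-2X)\ge LMX$.
2. $K\ge(M+1)(m+1)-2$, *where* $m=\big\lceil\log_{1/\rho}\frac{L}{1-\rho}\big\rceil$.

*The second condition holds if $N\ge3X$ and $K\ge(M+1)(\lceil\log_2L\rceil+2)$.*

**Corollary 2.** *For inner products, $L=M=1$, and all $K\ge1$ and $N>X$,*

$$C=\max\Big\{1-\frac{2X}N,\ \frac1K\Big(1-\frac XN\Big)\Big\}.$$

The cases $K=1$ and $N\le2X$ are in [1, Theorem 2 and Remark 3]. In the other cases, (2) with $(k,m)=(K-1,1)$ gives $d\ge\min\{\frac N{N-2X},\frac{NK}{N-X}\}$. CSA attains the first value. Retrieving the $K$ scalar products separately attains the second.

**Remark 1.** The proof of Theorem 1 gives $\mathbf B$ to the user. Hence Theorem 1 and Corollary 1 also hold for the variant SDBMM$_{(\mathbf{AB},\mathbf B)}$ of [1].

### 3.2 Capacity Bounds for $2\le K\le\min(L,M)$

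In this regime we write $h=h_1+h_2$, where

$$h_1=K(L+M-2K)+1,\qquad h_2=K^2-1.$$

The term $h_1$ accounts for the column space, the row space and one determinant. The term $h_2$ accounts for a product in $SL_K(\mathbb F_q)$.

**Theorem 2.** *If $2\le K\le\min(L,M)$, then*

$$d\ \ge\ \frac N{N-X}\left(h_1+\frac{h_2}{1-\frac K{3K+2}\min(1,\rho)}\right).\tag{3}$$

*In particular, $C<1-X/N$.*

**Theorem 3.** *If $2\le K\le\min(L,M)$, then*

$$\begin{aligned}
N>X\ &\implies\ d\le\tfrac N{N-X}\big(h_1+2h_2-\lfloor K^2/4\rfloor\big),&&\text{(4)}\\
N>2X\ &\implies\ d\le\tfrac N{N-X}h_1+\tfrac N{N-2X}h_2,&&\text{(5)}\\
X=1,\ N\in\{2,3\},\ \min(L,M)\ge2K-1\ &\implies\ d\le\tfrac N{N-1}h_1+\tfrac{N+1}{N-1}h_2.&&\text{(6)}
\end{aligned}$$

These theorems are proved in Sections 4.2 and 5. Bound (5) gives $C>1-2X/N$. It was left open in [1, Remark 4] whether $1-2X/N$ is achievable at all for $K<\min(L,M)$.

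**Corollary 3.** *Let $N=2$, $X=1$, $K\ge2$ and $\min(L,M)\ge2K-1$. Then*

$$2K(L+M)-K^2-K\ \le\ d\ \le\ 2K(L+M)-K^2-1.$$

**Remark 2.** For square matrices, $L=K=M\to\infty$, the bounds compare as follows.

| | Bounds on $C$ from [1] | Limits of the new bounds |
|---|---|---|
| $X<N\le2X$ | $\frac12(1-\frac XN)$ and $1-\frac XN$ | $\frac47(1-\frac XN)$ and $\frac23(1-\frac XN)$ |
| $N>2X$ | $\max\{\frac12(1-\frac XN),1-\frac{2X}N\}$ and $1-\frac XN$ | $\max\{\frac47(1-\frac XN),1-\frac{2X}N\}$ and $1-\frac{4X}{3N}$ |

**Remark 3.** The condition $\min(L,M)\ge2K-1$ in (6) serves only to handle rank-deficient inputs, while the proof of (3) uses only inputs of rank $K$. If the inputs are promised to have rank $K$, Corollary 3 therefore holds for all $2\le K\le\min(L,M)$. For invertible $K\times K$ matrices and two servers, this gives $3K^2-K\le d\le3K^2-1$, so the capacity tends to $1/3$.

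### 3.3 Three Information Inequalities

The converses rest on three lemmas, proved in Appendices A, B and C. The first says that a random projection is nearly uniform unless some set of coordinates has a large entropy deficit.

**Lemma 1.** *Let $\mathcal I$ be a finite set. For $s\in\mathcal I$, let $U_s=(U_s^0,U_s^1)\in\mathbb F_q^{L\times M}\times\mathbb F_q^{L\times k}$ and $R_s\in\mathbb F_q^{k\times M}$ be jointly distributed. Put $Z_s=U^0_s+U_s^1R_s$ and $\delta=kM|\mathcal I|-H(R\mid U)$. There is a set $J\subset\mathcal I$, a function of $U$, such that*

$$LM|\mathcal I|-H(Z\mid R)\ \le\ (LM+Lk-k)\,\mathbb E|J|-H(U_J\mid J)+2\delta+\epsilon|\mathcal I|.$$

The second lemma replaces $M$ nearly uniform columns by $M+1$ exactly uniform ones.

**Lemma 2.** *Let $B\in(\mathbb F_q^{K\times M})^S$ and $\Sigma$ be jointly distributed, and put $\delta=SKM-H(B\mid\Sigma)$. Let $u_s\in\mathbb F_q^{K\times1}$ and $r_s\in\mathbb F_q^{1\times M}$ be uniform, mutually independent, and independent of $(B,\Sigma)$. Put $\hat F_s=[\,B_s-u_sr_s,\ u_s\,]$. Then $I(r;\Sigma,\hat F)\le\delta$. Moreover, $\hat F$ can be coupled with a uniform $F\in(\mathbb F_q^{K\times(M+1)})^S$, independent of $\Sigma$, so that*

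$$\mathbb E\,|\{s:F_s\ne\hat F_s\}|\le2\delta+O(\epsilon S).$$

For a finite group $\mathsf G$, let $\zeta_{\mathsf G}(z)=\sum_\pi n_\pi^{-z}$. The sum is over the irreducible complex representations $\pi$, and $n_\pi$ is the dimension of $\pi$.

**Lemma 3.** *Let $(P,a_1,a_2)$ and $(Q,b_1,b_2)$ be independent. Suppose that $P$ is uniform on $\mathsf G$ and independent of each single $a_i$, and that $Q$ is uniform on $\mathsf G$ and independent of each single $b_i$. Let $f$ be a function of $(a_1,b_1)$ and $g$ a function of $(a_2,b_2)$. For $z>0$ and $\kappa=1/(3+z)$,*

$$I(f,g;PQ)\ \le\ \frac{1-\kappa}2\big(H(f\mid g)+H(g\mid f)\big)+\kappa\log\zeta_{\mathsf G}(z).$$

We also use a theorem of Liebeck and Shalev [18, Theorem 1.1]. For fixed $K\ge2$ and $z>2/K$, it states that

$$\zeta_{SL_K(\mathbb F_q)}(z)\to1\quad\text{as }q\to\infty.\tag{7}$$

## 4 Converse

### 4.1 Proof of Theorem 1

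Fix $\theta\in(0,k)$ and an integer $t\ge1$. Call a quantity *negligible* if it is $O(\epsilon S)$, with a constant that depends only on $L,K,M,\theta,t$. We write $\gtrsim$ and $\lesssim$ for inequalities that hold up to negligible terms. In particular, conditioning on a random subset of $[S]$ changes any entropy negligibly.

Fix a set $\mathcal X$ of $X$ servers, and put $\Omega=(\widetilde A^{\mathcal X},\widetilde B^{[N]})$ and $\Delta=\Delta_{[N]\setminus\mathcal X}$. We will show that

$$H(\Delta\mid\Omega)\ \gtrsim\ S\big(\min\{\lambda,(1-\rho^m)\lambda+\theta\}-\lambda\rho^t\big).\tag{8}$$

Averaged over $\mathcal X$, the left side is at most $\frac{N-X}ND$. Thus (2) follows on letting $q\to\infty$, and then $t\to\infty$ and $\theta\to k$.

For $\mathcal T\subset[N]\setminus\mathcal X$ with $|\mathcal T|=X$, put $\Omega_{\mathcal T}=(\widetilde A^{\mathcal X},\widetilde B^{\mathcal T})$. Security, correctness and the separate encoding of $\mathbf A$ and $\mathbf B$ give three facts.

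- **(F1)** $\mathbf A$ is independent of $\Omega$. Also, $\Omega$ determines $\mathbf B$, and $(\Delta,\Omega)$ determines $\mathbf{AB}$.
- **(F2)** $\mathbf B$ is independent of $(\mathbf A,\Delta_{\mathcal T},\Omega_{\mathcal T})$.
- **(F3)** $I(\Omega;\mathbf A,\Delta_{\mathcal T}\mid\Omega_{\mathcal T},\mathbf B)=0$.

#### 4.1.1 The genie

A genie reveals information in rounds $i=0,\dots,t-1$. Each matrix it draws is uniform, independent of all earlier variables, and announced. Round $i$ has two steps.

1. The genie draws $G_s\in\mathbb F_q^{K\times k}$ for all $s$. It chooses a random set $J_i$ of unopened indices and *opens* them by revealing $J_i$ and $(\mathbf AG)_{J_i}=(\mathbf A_sG_s)_{s\in J_i}$.
2. It draws $F_s\in\mathbb F_q^{K\times(M+1)}$ for all $s$ and reveals $\mathbf A_sF_s$ for every opened $s$. If $i\ge m-1$, it also reveals $\mathbf A_s$ for $s\in J_{i-m+1}$.

Let $W_i$ be everything revealed before round $i$. The set $J_i$ is chosen to come within $\epsilon S$ of the infimum of

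$$H\big(\Delta\mid\Omega,W_i,G,J,(\mathbf AG)_J\big)+\theta\,\mathbb E|J|.\tag{9}$$

The infimum is over all random sets $J$ of unopened indices, arbitrarily correlated with the variables defined so far.

Fix a round $i$ and consider the moment after step 1. Let $W$ be everything revealed so far, let $\mathcal O$ be the set of opened indices, and let $\mathcal I=[S]\setminus\mathcal O$. Let $\Gamma$ list the matrices drawn so far, and let $\Pi=(J_0,\dots,J_i)$. Then $W$ contains $(\Gamma,\Pi)$ and is a function of $(\mathbf A,\Gamma,\Pi)$. The list $\Gamma$ is independent of the inputs and shares, and $H(\Pi)$ is negligible.

Let $n_i=S-\sum_{j\le i-m}|J_j|$ be the number of indices whose $\mathbf A_s$ has not been revealed outright. For every random $J\subset\mathcal I$,

$$H(\mathbf{AB}\mid\Omega,W)\gtrsim LM\,\mathbb En_i,\qquad H\big((\mathbf AG)_J\mid J,\Omega,W\big)\gtrsim Lk\,\mathbb E|J|.\tag{10}$$

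To see this, note that $H(\mathbf A\mid\Omega,\Gamma,\Pi,J)\gtrsim SLK$ by (F1). So linear symbols of $\mathbf A$ that are linearly independent of one another and of those already revealed have full conditional entropy, up to a negligible total.

It remains to check linear independence. At each of the $n_i$ indices, $\mathbf A_s$ has been multiplied by at most $k+(m-1)(M+1)\le K-M$ columns. At an unopened index it has been multiplied by none. At any index $s$, all sets of at most $K$ columns from $\Gamma$ and $\mathbf B_s$ are linearly independent, except with probability $O(1/q)$. The exceptional indices contribute negligibly, which proves (10).

Comparing $J_i$ with the empty set in (9) gives

$$H(\Delta\mid\Omega,W_i)\gtrsim\theta\,\mathbb E|J_i|+H(\Delta\mid\Omega,W).\tag{11}$$

Comparing $J_i$ with $J_i\cup J$ gives $I(\Delta;J,(\mathbf AG)_J\mid\Omega,W)\lesssim\theta\,\mathbb E|J|$. Together with (10), this shows that

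$$H\big((\mathbf AG)_J\mid J,\Delta,\Omega,W\big)\gtrsim(Lk-\theta)\,\mathbb E|J|\qquad\text{for every random }J\subset\mathcal I.\tag{12}$$

#### 4.1.2 Unopened indices

Fix $\mathcal T$ and put $Y=(\Omega_{\mathcal T},W,\mathbf B,(\mathbf{AB})_{\mathcal O})$. We claim that

$$I\big(\Delta_{\mathcal T};(\mathbf{AB})_{\mathcal I}\mid Y\big)\lesssim0.\tag{13}$$

Draw uniform $R_s\in\mathbb F_q^{k\times M}$, $s\in[S]$, independently of everything else, and put $B_s^0=\mathbf B_s-G_sR_s$. Define $R=R_{\mathcal I}$ and

$$U_s=(\mathbf A_sB_s^0,\ \mathbf A_sG_s)\quad(s\in\mathcal I),\qquad V=\big(\Delta_{\mathcal T},\Omega_{\mathcal T},W,\mathbf B_{\mathcal O},(\mathbf{AB})_{\mathcal O},B^0_{\mathcal I}\big).$$

In the notation of Lemma 1, $Z=(\mathbf{AB})_{\mathcal I}$.

Let $\Sigma=(\mathbf A,\Delta_{\mathcal T},\Omega_{\mathcal T},\Gamma,\Pi)$. By (F2), the entropy of $(\mathbf B,R_{[S]})$ given $\Sigma$ is within $H(\Pi)$ of its maximum. Given $\Sigma$, this pair is in bijection with $(\mathbf B_{\mathcal O},R_{\mathcal O},B^0_{\mathcal I},R)$. Also, $(U,V)$ is a function of $(\Sigma,\mathbf B_{\mathcal O},B^0_{\mathcal I})$. Hence $H(R\mid U,V)\gtrsim kM\,\mathbb E|\mathcal I|$.

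Apply Lemma 1 conditionally on each value of $V$, and average. This produces a random $J\subset\mathcal I$ with

$$\gamma:=LM\,\mathbb E|\mathcal I|-H(Z\mid V,R)\ \lesssim\ (LM+Lk-k)\,\mathbb E|J|-H(U_J\mid J,V).\tag{14}$$

The last entropy satisfies

$$\begin{aligned}
H(U_J\mid J,V)&\ge H(Z_J\mid J,V,R)+H\big((\mathbf AG)_J\mid J,V,R,Z\big)\\
&\gtrsim\big(LM\,\mathbb E|J|-\gamma\big)+(Lk-\theta)\,\mathbb E|J|.
\end{aligned}\tag{15}$$

The first line holds because $(U_J,J,R)$ determines $Z_J$ and $(\mathbf AG)_J$. In the second line, the first term follows from the definition of $\gamma$, since each $Z_s$ has $LM$ symbols. For the second term, $(V,R,Z)$ is a function of $(\Delta,\Omega,W,R_{[S]})$. The variable $R_{[S]}$ is independent of $(\mathbf A,\Delta,\Omega,W)$, so it can be removed from the conditioning at a cost of at most $H(J)$. Then (12) applies.

Substituting (15) into (14) gives $(k-\theta)\,\mathbb E|J|\lesssim0$. So $\mathbb E|J|$ is negligible, and by (14) so is $\gamma$. Since $(V,R)$ determines $(\Delta_{\mathcal T},Y)$, we obtain

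$$H(Z\mid\Delta_{\mathcal T},Y)\gtrsim LM\,\mathbb E|\mathcal I|\ge H(Z\mid Y),$$

which is (13).

#### 4.1.3 Opened indices

By (F2), $H(\mathbf B\mid\Sigma)\gtrsim SKM$. Apply Lemma 2 to $(\mathbf B,\Sigma)$, and let $\mathcal D=\{s:F_s\ne\hat F_s\}$. Then

$$\begin{aligned}
H(\Delta_{\mathcal T}\mid Y)&\ge H\big(\Delta_{\mathcal T}\mid\Omega_{\mathcal T},W,\hat F,r,(\mathbf A\hat F)_{\mathcal O}\big)\\
&\gtrsim H\big(\Delta_{\mathcal T}\mid\Omega_{\mathcal T},W,\hat F,(\mathbf A\hat F)_{\mathcal O}\big)\\
&\gtrsim H\big(\Delta_{\mathcal T}\mid\Omega_{\mathcal T},W,F,(\mathbf AF)_{\mathcal O}\big)\\
&\ge H(\Delta_{\mathcal T}\mid\Omega,W_{i+1}).
\end{aligned}\tag{16}$$

The first line holds because its conditioning variables determine $Y$. The second uses that $I(r;\Sigma,\hat F)$ is negligible. The third uses that $H(\mathcal D,\hat F_{\mathcal D},\mathbf A_{\mathcal D})$ is negligible. The entropy in the third line depends only on the law of $(\Sigma,F)$, so we may take $F$ there to be the genie's draw in step 2. The fourth line then only adds conditioning.

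#### 4.1.4 The recursion

By (F1),

$$H(\Delta\mid\Omega,W)\ge H(\mathbf{AB}\mid\Omega,W)+H(\Delta_{\mathcal T}\mid\Omega,W,\mathbf{AB}).$$

By (F3), replacing $\Omega$ with $(\Omega_{\mathcal T},\mathbf B)$ changes the last term by at most $H(\Pi)$. Thus (13) and (16) bound that term from below by $H(\Delta_{\mathcal T}\mid\Omega,W_{i+1})$, up to a negligible amount.

The variable $W_{i+1}$ does not depend on $\mathcal T$. We can therefore average over $\mathcal T$ and use Han's inequality [19]. With (10) and (11), this gives

$$H(\Delta\mid\Omega,W_i)\gtrsim\theta\,\mathbb E|J_i|+LM\,\mathbb En_i+\rho\,H(\Delta\mid\Omega,W_{i+1}).$$

Iterating,

$$H(\Delta\mid\Omega)\gtrsim\mathbb E\sum_{i<t}\rho^i\big(\theta|J_i|+LMn_i\big).$$

An index that is never opened contributes $\lambda(1-\rho^t)$ to this sum. An index opened in round $j$ contributes

$$\theta\rho^j+LM\sum_{i<\min(j+m,\,t)}\rho^i\ \ge\ \lambda+\rho^j(\theta-\lambda\rho^m)-\lambda\rho^t.$$

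Both contributions are at least $\min\{\lambda,(1-\rho^m)\lambda+\theta\}-\lambda\rho^t$. This proves (8). ∎

### 4.2 Proof of Theorem 2

A scheme decodes correctly for every input, and the law of the shares of any $X$ servers is the same for every input. We may therefore change the input distribution without changing any $H(\Delta_n)$. Take

$$\mathbf A_s=\begin{bmatrix}I_K\\A_s'\end{bmatrix}\operatorname{diag}(c_s,1,\dots,1)\,P_s,\qquad \mathbf B_s=Q_s\,[\,I_K,\ B_s'\,].$$

Here $A_s'\in\mathbb F_q^{(L-K)\times K}$, $B_s'\in\mathbb F_q^{K\times(M-K)}$, $c_s\in\mathbb F_q^\times$ and $P_s,Q_s\in SL_K(\mathbb F_q)$ are all independent and uniform. The product $\mathbf{AB}$ determines $O=(A',B',c)$ and $PQ$. These are independent, with entropies $S(h_1-o(1))$ and $S(h_2-o(1))$. Every $o(1)$ in this proof refers to $q\to\infty$ and is uniform in $S$.

Let $r=\min(X,N-X)$. Fix $X-r$ servers, and let $\Omega$ now denote all their shares. The other $N_1=N-X+r\ge2r$ servers have answers $\Delta$. Let $\sigma(j)$ be the average of $H(\Delta_{\mathcal T}\mid\Omega,O)$ over the $j$-subsets $\mathcal T$ of these servers. By submodularity, $\sigma$ is concave. Put $u=\sigma(2r)-\sigma(r)$ and $v=\sigma(N_1)-\sigma(r)$, so that

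$$u\ge\frac r{N-X}\,v=\min(1,\rho)\,v.\tag{17}$$

Let $\mathcal T,\mathcal T'$ be disjoint $r$-subsets. Given $(\Omega,O)$, security shows that their shares satisfy the hypotheses of Lemma 3 with $\mathsf G=SL_K(\mathbb F_q)^S$. Fix $z>2/K$. The function $\zeta$ is multiplicative over direct products, so (7) gives $\log\zeta_{\mathsf G}(z)=S\cdot o(1)$. Hence the average of $I(\Delta_{\mathcal T},\Delta_{\mathcal T'};PQ\mid\Omega,O)$ over such pairs is at most $(1-\kappa)u+S\cdot o(1)$.

Since $(\Delta,\Omega)$ determines $PQ$, we have $\sigma(N_1)\ge H(\Delta_{\mathcal T},\Delta_{\mathcal T'},PQ\mid\Omega,O)$. Averaging gives

$$\sigma(N_1)\ge S(h_2-o(1))+\sigma(2r)-(1-\kappa)u.$$

Equivalently, $v\ge S(h_2-o(1))+\kappa u$. By (17),

$$v\ge\frac{S(h_2-o(1))}{1-\kappa\min(1,\rho)}.\tag{18}$$

Given $\Omega$, the answers of any $r$ servers are independent of $O$. Han's inequality therefore gives $\sigma(r)\ge\frac r{N_1}H(\Delta\mid\Omega)$. Also, $H(\Delta\mid\Omega)=H(O)+\sigma(N_1)$. Consequently,

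$$\frac{N-X}{N_1}H(\Delta\mid\Omega)\ge H(O)+v.$$

Averaged over the choice of the $X-r$ fixed servers, $H(\Delta\mid\Omega)$ is at most $\frac{N_1}ND$. Now apply (18), let $q\to\infty$, and let $z\downarrow2/K$, so that $\kappa\to K/(3K+2)$. This proves (3). ∎

## 5 Achievability

### 5.1 Basic Schemes

Let $x$ be a function of $\mathbf A_s$ and $y$ a function of $\mathbf B_s$. The following costs per product are achievable as $q\to\infty$.

- **(S1)** If $x$ or $y$ takes $O(q^c)$ values, it can be delivered at cost $\frac N{N-X}c$.
- **(S2)** For $x,y\in\mathbb F_q^c$, the sum $x+y$ can be delivered at cost $\frac N{N-X}c$. For $x,y\in\mathbb F_q^\times$, the product $xy$ can be delivered at cost $\frac N{N-X}$.
- **(S3)** If $N>2X$, any function $\psi(x,y)$ with $O(q^c)$ values can be delivered at cost $\frac N{N-2X}c$.

Schemes (S1) and (S2) are the Reed–Solomon and discrete logarithm schemes of [1, Sections 5.1 and 5.4]. For (S1), work over a prime field of size $\Theta(q^c)$. For (S3), embed the range of $\psi$ in such a field and write

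$$\psi(x,y)=\sum_{x'}\mathbf 1[x=x']\,\psi(x',y).$$

This is an inner product. CSA [1, Section 5.2] delivers it with $N/(N-2X)$ field elements, whatever its length.

Schemes can be combined by using independent randomness and a common batch size. Unused Shamir shares can be appended to make each input recoverable from its shares.

### 5.2 Proof of Theorem 3

Write $\mathbf A_s=\bar AP$ and $\mathbf B_s=Q\bar B$ with $P,Q\in\mathbb F_q^{K\times K}$. Here $\bar A$ is a fixed basis of a $K$-dimensional space containing the columns of $\mathbf A_s$, and $\bar B$ is defined likewise for the rows of $\mathbf B_s$. They take $O(q^{K(L-K)})$ and $O(q^{K(M-K)})$ values. By (S1), both can be delivered at total cost $\frac N{N-X}(h_1-1)$. It remains to deliver $PQ$.

#### 5.2.1 Case (4)

Let $j=\lfloor K/2\rfloor$ and $e=j(K-j)+1=\lfloor K^2/4\rfloor+1$. We use the abelian group from Schur's theorem on commuting matrices [17],

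$$\mathsf H=\left\{c\begin{bmatrix}I_j&Z\\0&I_{K-j}\end{bmatrix}\right\}\cong\mathbb F_q^\times\times\mathbb F_q^{j(K-j)}.$$

Write $P=[P_1,P_2]$, where $P_1$ has $j$ columns. Under right multiplication by the elements with $c=1$, an orbit is specified by $P_1$ and by $P_2$ modulo the column space of $P_1$. The number of orbits with $\operatorname{rank}P_1=i$ is $O(q^a)$, where

$$a=i(K+j-i)+(K-i)(K-j)=K^2-j(K-j)-(j-i)^2.$$

The scalars act freely on the nonzero orbits. So $\mathsf H$ has $O(q^{K^2-e})$ orbits in total, including those of singular matrices. The same count holds for left multiplication.

Write $P=\bar Pw$ and $Q=w'\bar Q$, with orbit representatives $\bar P,\bar Q$ and with $w,w'\in\mathsf H$. Deliver $\bar P$ and $\bar Q$ by (S1), and $ww'$ by (S2). The cost is $\frac N{N-X}(2K^2-e)$, which gives (4).

#### 5.2.2 Case (5)

If $PQ$ is singular, let $\psi(P,Q)=PQ$. Otherwise, let $\psi(P,Q)$ be $PQ$ with its first row divided by $\det PQ$. The value of $\psi$ is either singular or in $SL_K(\mathbb F_q)$, so it takes $O(q^{K^2-1})$ values. Deliver $\psi$ by (S3). Deliver $\det P\cdot\det Q$ by (S2), with any zero determinant replaced by $1$. These two values determine $PQ$, and their cost gives (5).

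#### 5.2.3 Case (6)

When $L\ge2K-1$, the space $\mathbb F_q^L$ has $O(q^{K(L-K)})$ subspaces of dimension *at most* $K$. We may therefore take $\bar A$ to be a fixed representative of the orbit $\mathbf A_s\,GL_K(\mathbb F_q)$, at the same cost as before. This makes $P$ invertible, and $Q$ is treated likewise. Below, all masks are independent and uniform on $GL_K(\mathbb F_q)$, as in Kilian's randomization [16].

For $N=2$, server 1 stores $RP$ and $QR'$, and server 2 stores $R$ and $R'$. Server 1 returns $RPQR'$. Server 2 returns $(R,R')$ up to the equivalence $(R,R')\sim(cR,c^{-1}R')$, which suffices to remove the masks. The cost is $K^2+(2K^2-1)$.

For $N=3$, take two products at a time. For $i\in\{1,2\}$, server $i$ stores $R_iP_i$ and $Q_iR_i'$, and the other two servers store $R_i$ and $R_i'$. Put $T=R_2^{-1}R_1$ and $T'=R_1'R_2'^{-1}$.

- Server 1 returns $R_2^{-1}(R_1P_1)(Q_1R_1')R_2'^{-1}=TP_1Q_1T'$.
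- Server 2 returns $R_1^{-1}(R_2P_2)(Q_2R_2')R_1'^{-1}=T^{-1}P_2Q_2T'^{-1}$.
- Server 3 returns $(T,T')$ up to the same equivalence.

The cost is $4K^2-1$ for two products.

In both schemes each server stores independent uniform elements of $GL_K(\mathbb F_q)$, so the schemes are $1$-secure. Adding the cost of $\bar A$ and $\bar B$ gives (6). ∎

## 6 Conclusion

The capacity of SDBMM is now known for all inner products, and for every shape with $K>\min(L,M)$ once $K$ or $N/X$ passes an explicit threshold. For $2\le K\le\min(L,M)$, neither $1-X/N$ nor $1-2X/N$ is the capacity.

These results fall short of a formula for all parameters. We do not know whether the logarithmic factor in Corollary 1 is necessary. The exact capacity for square matrices also remains open, within the bounds of Theorems 2 and 3. The smallest remaining gap is the $K-1$ symbols in Corollary 3. Our converse loses this amount because $SL_K(\mathbb F_q)$ has about $q^{K-1}$ irreducible representations, and we conjecture that the upper bound on $d$ there is exact.

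## Appendix A: Proof of Lemma 1

Let $\mu$ be the density of $U$. For a function on the range of $U$, a subscript $J$ denotes its average over the coordinates outside $J$. Define

$$w(u)=\max_{J\subset\mathcal I}q^{-k|J|}\mu_J(u_J)\ge1,\qquad\nu=\mu/\sqrt w,$$

and let $J(u)$ attain the maximum. For each fixed $J$, we have $\nu_J\le(q^{k|J|}\mu_J)^{1/2}$, so $\|\nu_J\|_2^2\le q^{k|J|}$.

For a value $r$ of $R$, let $\nu^r(z)$ be the average of $\nu$ over $\{u:u_s^0+u_s^1r_s=z_s\text{ for all }s\}$. The Fourier coefficient of $\nu^r$ at $(\Lambda_s)_s$ is that of $\nu$ at $(\Lambda_s,\Lambda_sr_s^{\top})_s$. If $\Lambda_s\ne0$ and $r_s$ is uniform, then $\Lambda_sr_s^\top$ takes any given value with probability at most $q^{-k}$. Group the frequencies by their support $J$. For uniform $r$, Parseval's identity gives

$$\mathbb E_r\|\nu^r\|_2^2\le\sum_Jq^{-k|J|}\|\nu_J\|_2^2\le2^{|\mathcal I|}.\tag{19}$$

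Let $p(z\mid r)$ and $\mu(u\mid r)$ be the conditional densities of $Z$ and $U$ given $R=r$. The log-sum inequality gives

$$\mathbb E\log\frac{p(Z\mid R)}{\nu^R(Z)}\le\mathbb E\log\frac{\mu(U\mid R)}{\nu(U)}=I(U;R)+\tfrac12\mathbb E\log w\le\delta+\tfrac12\mathbb E\log w.\tag{20}$$

Next, consider the law under which $R$ is uniform and independent of $U$. The relative entropy of the true law with respect to this one is $\delta$. Under this law, the mean of $\nu^R(Z)/\sqrt{w(U)}$ equals $\mathbb E_r\|\nu^r\|_2^2$. The variational inequality for relative entropy and (19) give

$$\mathbb E\log\nu^R(Z)\le\tfrac12\mathbb E\log w+\delta+\epsilon|\mathcal I|.\tag{21}$$

Adding (20) and (21),

$$LM|\mathcal I|-H(Z\mid R)=\mathbb E\log p(Z\mid R)\le\mathbb E\log w+2\delta+\epsilon|\mathcal I|.$$

Finally, take $J=J(U)$. Cross entropy is at least entropy, so

$$\mathbb E\log w=\mathbb E\log\mu_J(U_J)-k\,\mathbb E|J|\le(LM+Lk-k)\,\mathbb E|J|-H(U_J\mid J).\qquad∎$$

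## Appendix B: Proof of Lemma 2

The pair $(\hat F,r)$ is in bijection with $(B,u,r)$. Thus $H(r\mid\Sigma,\hat F)\ge SM-\delta$, which proves the first claim.

For the second, condition on $(\Sigma,\hat F_{[s-1]})$. Let $\mu$ be the conditional density of $B_s$, and let $\delta_s$ be its relative entropy with respect to the uniform law. Since

$$H(B_s\mid\Sigma,\hat F_{[s-1]})\ge H(B_s\mid\Sigma,B_{[s-1]}),$$

we have $\sum_s\mathbb E\delta_s\le\delta$. The conditional density of $\hat F_s$ at $[b,u]$ is $\mathbb E_r\,\mu(b+ur)$.

Split $\mu=\mu_1+\mu_2$, where $\mu_1=\mu\cdot\mathbf 1[\mu\le\sqrt q]$. Because $x\log x\ge-\epsilon$, the mass $\eta$ of $\mu_2$ is at most $2(\delta_s+\epsilon)$. Averaging over $r$ keeps only the frequencies $\Lambda$ with $u^\top\Lambda=0$. For $\Lambda\ne0$, this event has probability at most $1/q$. Therefore

$$\operatorname{Var}_{b,u}\big(\mathbb E_r\,\mu_1(b+ur)\big)\le q^{-1}\|\mu_1\|_2^2\le q^{-1/2}.$$

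The conditional law of $\hat F_s$ is thus within total variation distance $\eta+q^{-1/4}\le2\delta_s+O(\epsilon)$ of uniform.

For $s=1,\dots,S$ in turn, couple this law maximally with a uniform $F_s$, using new randomness. Each $F_s$ is then uniform given $(\Sigma,\hat F_{[s-1]},F_{[s-1]})$. So $F$ is uniform and independent of $\Sigma$. Summing the disagreement probabilities proves the claim. ∎

## Appendix C: Proof of Lemma 3

Take all representations to be unitary, and use the Hilbert–Schmidt norm on matrices. Let $\bar{\mathbb E}$ denote expectation when $a_1,a_2,b_1,b_2$ are independent with their true marginals. Define the matrix-valued kernel

$$\mathsf M_\pi(a_1,a_2)=\frac{p(a_1,a_2)}{p(a_1)p(a_2)}\,\mathbb E[\pi(P)\mid a_1,a_2],$$

and define $\mathsf N_\pi(b_1,b_2)$ from $Q$ in the same way.

For a scalar function $v(a_1)$, we have $\bar{\mathbb E}_{a_1}[\mathsf M_\pi v]=\mathbb E[\pi(P)v(a_1)\mid a_2]$. Given $a_2$, the element $P$ is uniform, so the entries of all the matrices $\sqrt{n_\pi}\,\pi(P)$ are orthonormal. Bessel's inequality gives

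$$\sum_\pi n_\pi\,\bar{\mathbb E}_{a_2}\big\|\bar{\mathbb E}_{a_1}[\mathsf M_\pi v]\big\|^2\le\|v\|_2^2.\tag{22}$$

The same bound holds with $a_1$ and $a_2$ exchanged, and in both directions for $\mathsf N_\pi$.

### C.1 Splitting the kernel

For a matrix-valued kernel $\mathsf K(a_1,a_2)$, let $\|\mathsf K\|_{1\to2}$ be the $L^2$ operator norm of $v\mapsto\bar{\mathbb E}_{a_1}[\mathsf Kv(a_1)]$ on vector-valued functions. Let $\|\mathsf K\|_{2\to1}$ be that of $v\mapsto\bar{\mathbb E}_{a_2}[\mathsf Kv(a_2)]$. We claim that for every $\tau>0$ there is a decomposition

$$\mathsf M_\pi=\mathsf M'_\pi+\mathsf M''_\pi,\qquad\|\mathsf M'_\pi\|_{1\to2}\le\tau,\qquad\|\mathsf M''_\pi\|_{2\to1}\le\frac1{\tau n_\pi}.\tag{23}$$

Take a singular value decomposition $\mathsf M_\pi=\sum_i\sigma_i\,y_i(a_2)x_i(a_1)^*$, where $(x_i)$ and $(y_i)$ are orthonormal families of vector-valued functions. Let $\mathsf M''_\pi$ consist of the terms with $\sigma_i>\tau$. The bound on $\mathsf M'_\pi$ is immediate.

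For vector-valued functions $w(a_1)$ and $v(a_2)$, let $j,l$ index vector components. Using $\sigma_i\le\sigma_i^2/\tau$ and the Cauchy–Schwarz inequality,

$$\begin{aligned}
\big|\bar{\mathbb E}[w^*\mathsf M''_\pi v]\big|&\le\sum_{\sigma_i>\tau}\sum_{j,l}\sigma_i\,\big|\mathbb E[w_jx_{i,l}]\big|\,\big|\mathbb E[y_{i,j}v_l]\big|\\
&\le\frac1\tau\Big(\sum_{i,j,l}\sigma_i^2\big|\mathbb E[w_jx_{i,l}]\big|^2\Big)^{1/2}\Big(\sum_{i,j,l}\sigma_i^2\big|\mathbb E[y_{i,j}v_l]\big|^2\Big)^{1/2}.
\end{aligned}$$

By orthonormality of the $y_i$, the first sum equals $\sum_j\bar{\mathbb E}_{a_2}\|\bar{\mathbb E}_{a_1}[\mathsf M_\pi\overline{w_j}]\|^2$. By (22), this is at most $\|w\|_2^2/n_\pi$. In the same way, the second sum is at most $\|v\|_2^2/n_\pi$. This proves (23).

### C.2 A one-shot bound

Let $\alpha,\beta,c$ denote values of $f,g,PQ$. Let $\mathcal Y$ be a set of triples $(\alpha,\beta,c)$ on which

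$$p(c\mid\alpha,\beta)\ge q^{\iota}/|\mathsf G|,\qquad p(\alpha\mid\beta)\ge q^{-u_1},\qquad p(\beta\mid\alpha)\ge q^{-u_2}.$$

We show that for every $n_0>0$,

$$\Pr[(f,g,PQ)\in\mathcal Y]\le\zeta_{\mathsf G}(z)\,n_0^{2+z}q^{-\iota}+2\,n_0^{-1/2}q^{(u_1+u_2-2\iota)/4}.\tag{24}$$

Let $\varphi$ be the indicator of $\mathcal Y$. For each $(\alpha,\beta)$, its mean $\mathbb E_c\varphi$ over uniform $c$ is at most $q^{-\iota}$. Expand

$$\varphi(\alpha,\beta,c)=\sum_\pi n_\pi\operatorname{tr}\big(\hat\varphi_\pi(\alpha,\beta)\pi(c)\big).$$

Each term has modulus at most $n_\pi^2q^{-\iota}$. So the terms with $n_\pi\le n_0$ are bounded in total by the first term of (24). The other terms have expectation

$$\sum_{n_\pi>n_0}n_\pi\,\bar{\mathbb E}\operatorname{tr}\big(\hat\varphi_\pi(f,g)\,\mathsf M_\pi\mathsf N_\pi\big).$$

Split $\mathsf M_\pi$ by (23), and let $\mathbf 1_\alpha(a_1,b_1)$ be the indicator of $f=\alpha$. Applying (23) to each column and then (22) to $\mathsf N_\pi$ gives

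$$\sum_\pi n_\pi\bar{\mathbb E}_{a_2,b_2}\big\|\bar{\mathbb E}_{a_1,b_1}[\mathsf M'_\pi\mathsf N_\pi\mathbf 1_\alpha]\big\|^2\le\tau^2\sum_\pi n_\pi\bar{\mathbb E}_{a_1,b_2}\big\|\bar{\mathbb E}_{b_1}[\mathsf N_\pi\mathbf 1_\alpha]\big\|^2\le\tau^2p(\alpha).$$

By Cauchy–Schwarz and Parseval, the contribution of the kernels $\mathsf M'_\pi$ is at most

$$\tau\sum_\alpha p(\alpha)^{1/2}\Big(\sum_\beta p(\beta)\,\mathbb E_c\varphi\Big)^{1/2}\le\tau\Big(\sum_{\alpha,\beta}p(\beta)\,\mathbb E_c\varphi\Big)^{1/2}\le\tau\,q^{(u_1-\iota)/2}.$$

The last step holds because each $\beta$ occurs in $\mathcal Y$ with at most $q^{u_1}$ values of $\alpha$. Exchanging the two parties shows that the kernels $\mathsf M''_\pi$ contribute at most $(\tau n_0)^{-1}q^{(u_2-\iota)/2}$. Optimizing over $\tau$ proves (24).

### C.3 Passing to entropies

Fix $\eta>0$, and apply (24) to $n$ independent copies of all the variables. The group is now $\mathsf G^n$. Take

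$$\iota=n\big(I(f,g;PQ)-\eta\big),\qquad u_1=n\big(H(f\mid g)+\eta\big),\qquad u_2=n\big(H(g\mid f)+\eta\big),$$

and let $\mathcal Y$ contain all triples that satisfy the three conditions. Since $PQ$ is uniform, the law of large numbers shows that $\mathcal Y$ has probability tending to $1$.

Choose $n_0$ so that the first term of (24) equals $1/4$. For large $n$, the second term must then be at least $1/2$. Hence

$$u_1+u_2-2\iota\ge2\log n_0-O(1)=\frac2{2+z}\big(\iota-n\log\zeta_{\mathsf G}(z)\big)-O(1).$$

Divide by $n$, let $n\to\infty$ and then $\eta\to0$, and rearrange. This gives the lemma. ∎
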